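\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Large global solutions of supercritical SQG on the sphere]
{Large global solutions of the supercritical surface quasigeostrophic equation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global smooth solutions of the unforced surface quasigeostrophic equation on the round sphere, for every supercritical order of dissipation. The data are perturbations of size $\e$ of solid body rotation, and the viscosity can be as small as any fixed power $\e^N$. The perturbation may be prescribed at will in all spherical harmonic degrees outside a set of density zero, which is determined by Pell's equation. Without viscosity the solutions stay smooth, and their spectrum stays frozen, up to time $\e^{-N}$. No symmetry and no external parameter are used.
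\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Alonso-Or\'an, C\'ordoba and Mart\'inez \cite{ACM} proved that the surface quasigeostrophic (SQG) equation with critical dissipation is globally well posed on $\mathbb S^2$, extending the euclidean results of \cite{KNV,CV,CVi}. Below the critical order their maximum principle no longer controls the gradient. We show that the geometry of the sphere offers another mechanism, which works for every supercritical order and also without dissipation. As in \cite{ACM}, it starts from the fact that rotations commute with $\Lambda=(-\Delta)^{1/2}$. The other ingredient is the arithmetic of the eigenvalues of $\Lambda$.

\subsection{Global solutions in the supercritical range}

Let $0\le\alpha<1$ and $\nu\ge0$, and consider on $\mathbb S^2\subset\mathbb R^3$ the problem
\begin{equation}\label{sqg}
\begin{cases}
\theta_t+u\cdot\nabla\theta+\nu\Lambda^\alpha\theta=0,\\
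u=\nabla^\perp\Lambda^{-1}\theta,\\
\theta(0)=\theta_0 .
\end{cases}
\end{equation}
Data and solutions have mean zero, and for such functions $\|f\|_{H^s}=\|\Lambda^sf\|$. A norm without subscript is that of $L^2$. We write $Y_{lm}$ for the spherical harmonics, $\Pi_l$ for the projection on degree $l$, and $\lambda_l=\sqrt{l(l+1)}$. Solid body rotation is the solution $e^{-\gamma t}x_3$, where $\gamma=\lambda_1^\alpha\nu$.

We call a degree $l$ \emph{exceptional} if $\lambda_l/\lambda_{l'}$ is rational for some $1\le l'<l$. The set of these degrees,
\[
\cE=\{8,24,48,49,80,120,\dots\},
\]
has $O(\sqrt X)$ elements up to $X$. Let $P$ be the orthogonal projection that deletes the harmonics $Y_{lm}$ with $l\in\cE$ and $m\ne0$.

\begin{theorem}\label{main}
Let $0\le\alpha<1$, and let $N\ge1$, $k\ge3$ be integers. There are $s$ and $\e_0>0$ with the following property. Suppose that $0<\e\le\e_0$, that $\nu\ge\e^N$ or $\nu=0$, and that
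\[
g=Pg,\qquad \|g\|_{H^s}\le\e .
\]
Then there is a spherical polynomial $h$, with $Ph=0$ and $\|h\|_{H^s}\le\e^{3/2}$, such that the following holds whenever $\|\theta_0-x_3-g-h\|_{H^s}\le\e^s$.
\begin{enumerate}
\item[(a)] If $\nu\ge\e^N$, then \eqref{sqg} has a global solution in $C([0,\infty);H^s)$, and $\|e^{\gamma t}\theta(t)-x_3\|_{H^k}\le2\e$ for all $t\ge0$.
\item[(b)] If $\nu=0$, then the $H^s$ solution exists for $0\le t\le\e^{-N}$. On this interval $\|\theta(t)-x_3\|_{H^k}\le2\e$ and
\[
\sum_l\lambda_l^{2k}\Big|\|\Pi_l(\theta(t)-x_3)\|^2-\|\Pi_l(\theta_0-x_3)\|^2\Big|\le\e^{5/2}.
\]
\end{enumerate}
\end{theorem}

The energy method gives (a) for $\nu\ge C\e$, and a lifespan of order $\e^{-1}$ in (b). In the theorem the Reynolds number $\e/\nu$ of the perturbation is an arbitrarily large power of $1/\e$. Dividing $\theta$ by a constant $A$ and rescaling time replaces $\nu$ by $\nu/A$. With $\e=A^{-\varkappa}$ and $N\ge1/\varkappa$ we obtain the following.

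\begin{corollary}
Let $\nu=1$, $0\le\alpha<1$ and $\varkappa>0$. There is $s$ such that, for all large $A$ and every smooth $g=Pg$ with $\|g\|_{H^s}\le A^{1-\varkappa}$, equation \eqref{sqg} has a global smooth solution with
\[
P\theta_0=Ax_3+g,\qquad \|\theta_0-P\theta_0\|_{H^s}\le A^{1-3\varkappa/2}.
\]
\end{corollary}

These results do not decide the regularity problem for arbitrary data, and we do not know whether the restriction on the exceptional degrees is necessary. Its origin is purely arithmetic: it disappears after an arbitrarily small change of the eigenvalues.

\begin{theorem}\label{generic}
For almost every $\mu>0$, part (a) of Theorem \ref{main} holds for the velocity $u=\nabla^\perp(\Lambda+\mu)^{-1}\theta$ with $P$ the identity and $h=0$.
\end{theorem}

Let us place this among earlier results. On the plane or the torus, supercritical SQG is globally regular for small data \cite{CC}, for logarithmically supercritical dissipation \cite{DKSV}, for $\alpha$ close to $1$ depending on the datum \cite{CZV}, and near radial data \cite{BD}. For general data one has eventual regularity \cite{Da} and partial regularity \cite{CH}. A strong uniform background gradient on $\mathbb R^2$ gives global regularity with dissipation \cite{CMX}. Without dissipation it extends the lifespan to a fixed power of $1/\e$ \cite{EW,JW}. These last three results use dispersive decay, which is absent on a compact surface. Special global inviscid solutions, which rotate rigidly, were built in \cite{CCG}. The idea that scarcity of resonances can replace decay in a rotating fluid is due to Babin, Mahalov and Nicolaenko \cite{BMN}.

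Lifespans of order $\e^{-N}$ come from Birkhoff normal forms. Usually an external parameter is chosen to exclude resonances, as for Klein--Gordon equations on spheres \cite{BDGS} and water waves \cite{BeD}. For some semilinear equations the datum itself can play that role \cite{BFG1}. Equation \eqref{sqg} is quasilinear and two dimensional, and its linear frequencies $m/\lambda_l$ are dense in $[-1,1]$ and satisfy exact resonances.

\subsection{The a priori estimate}

Put $\{f,g\}=\nabla^\perp f\cdot\nabla g$, where $\nabla^\perp f=x\times\nabla f$. Then $Jf=\{f,x_3\}$ is the derivative in longitude, and $JY_{lm}=imY_{lm}$. Let $G=\Lambda^{-1}$, with eigenvalues $\sigma_l=1/\lambda_l$, and let $\cD=\Lambda^\alpha-\lambda_1^\alpha$. In the variables
\[
\tau=\int_0^te^{-\gamma t'}dt',\qquad \kappa=\nu e^{\gamma t},\qquad q=e^{\gamma t}e^{-\sigma_1\tau J}\theta-x_3,
\]
equation \eqref{sqg} becomes
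\begin{equation}\label{q}
\dot q=V(q)-\kappa\cD q,\qquad \dot\kappa=\lambda_1^\alpha\kappa^2,\qquad V(q)=-JGq-\{Gq,q\}.
\end{equation}
The dot is $\partial_\tau$. On functions of mean zero $\cD\ge0$, so $\|q\|$ does not increase. If $\alpha=0$ then $\cD=0$, and we set $\kappa=0$.

\begin{proposition}\label{apriori}
Fix $\alpha,N,k$ as above and $C_*\ge1$. There are $s$ and $\e_0$ with the following property. Let $\e$ and $g$ be as in Theorem \ref{main}. Let either $\kappa_0=0$, or $\alpha>0$ and $\e^N\le\kappa_0\le C_*\e$. There is a spherical polynomial $h$, with $Ph=0$ and $\|h\|_{H^s}\le\e^{3/2}$, such that every $H^s$ solution of \eqref{q} on $[0,T]$ with
\[
T\le\e^{-N},\quad \|q(0)-g-h\|_{H^s}\le\e^s,\quad\kappa(0)=\kappa_0,\quad\kappa(T)\le C_*\e
\]
satisfies
\begin{equation}\label{frozen}
\sum_l\lambda_l^{2k}\big(\|\Pi_lq(\tau)\|^2-\|\Pi_lq(0)\|^2\big)_+\le\e^{5/2},\qquad0\le\tau\le T .
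\end{equation}
If $\kappa_0=0$, the positive parts can be replaced by absolute values.
\end{proposition}

Theorem \ref{main} follows by continuation (see the Appendix). The idea of the proof is as follows. A resonance can link two degrees only through rational relations between eigenvalues. The normal form of \eqref{q} therefore has a symmetry that fixes the lowest degree of each rational class and turns all the others in the same direction. The fixed set of this symmetry is invariant, and its Noether integral is coercive transversally. The correction $h$ puts the datum on that set.

The normal form loses derivatives and only controls degrees up to a small power of $1/\e$. For higher degrees we straighten the level sets of $\theta$ and remove the dependence on longitude by a pseudodifferential conjugation. A splitting of this kind between low and high frequencies appears in \cite{BFG2}. The use of spectral gaps follows \cite{Bo}, and the conjugation follows the descent method of \cite{IPT}.

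\section{\textbf{Arithmetic of the frequencies}}

Two degrees are in the same \emph{class} if $\lambda_l/\lambda_{l'}\in\mathbb Q$. Let $l_*$ be the least degree in the class of $l$, so that $l\in\cE$ exactly when $l\ne l_*$.

\begin{lemma}\label{arith}
\begin{enumerate}
\item[(i)] If $l'<l$ are in the same class, then $\lambda_l\ge2\lambda_{l'}$.
\item[(ii)] $\cE$ has $O(\sqrt X)$ elements in $[1,X]$.
\item[(iii)] If a finite sum $\sum n_l\sigma_l$ with integer coefficients vanishes, then so does its part over each class.
\item[(iv)] For each $j$ there is $C$ such that any sum $\sum_{i=1}^jm_i\sigma_{l_i}$, with integers $l_i,|m_i|\le K$, is zero or has modulus at least $C^{-1}K^{-C}$.
\end{enumerate}
\end{lemma}

\textsc{Proof of Lemma \ref{arith}:} Write $l(l+1)=dy^2$ with $d>1$ squarefree. The class of $l$ is determined by $d$, and $x=2l+1$ solves Pell's equation $x^2-4dy^2=1$. Conversely, every positive solution comes from a degree. The positive solutions are $x_n+2y_n\sqrt d=\varrho^n$, $n\ge1$, where $x_1\ge3$ and $\varrho>5$. For the $n$th one $4\lambda_l=\varrho^n-\varrho^{-n}$, which gives (i).

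An exceptional degree is determined by a pair $(x_1,n)$ with $n\ge2$, and $x_n\ge x_1^n$. Summing $(2X+1)^{1/n}$ over $2\le n\le\log(2X+1)$ gives (ii).

Part (iii) follows from $\sigma_l=\sqrt d/(dy)$ and the linear independence over $\mathbb Q$ of the square roots of squarefree integers.

For (iv), multiply the sum by $\prod_i\lambda_{l_i}^2$. The result is an algebraic integer of degree at most $2^j$ whose conjugates are $O(K^{2j+1})$. If it is not zero, its norm has modulus at least one. \qed

\section{\textbf{The normal form and its integrals}}

Let $\cP$ be the space of real spherical polynomials of mean zero, and $\cP_K$ the subspace of degree at most $K$. We write $v=v^0+v^{\ne}$, where $v^0$ is the zonal part, that is, the average in longitude. A $j$-linear map $A:\cP^j\to\cP$ is \emph{admissible} if
\begin{itemize}
\item it commutes with rotations about the $x_3$ axis;
\item $\Pi_{l_0}A(\Pi_{l_1}\cdot,\dots,\Pi_{l_j}\cdot)=0$ unless each of $l_0,\dots,l_j$ is at most the sum of the others;
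\item its $L^2$ operator norm on $\cP_K^j$ is $O(K^C)$ for some $C$.
\end{itemize}
The bracket is admissible, because degrees at most add and $\langle\{f_1,f_2\},f_3\rangle$ is totally antisymmetric. Inserting one admissible map into another gives an admissible map.

An \emph{admissible series} is a formal sum of terms $\kappa^iA(v,\dots,v)$, with $A$ admissible, and with finitely many terms of each total degree in $(v,\kappa)$. It is \emph{near the identity} if it equals $v$ plus terms at least quadratic in $v$. Composition, differentiation along another such series, and inversion of series near the identity all preserve admissibility.

Expand $v=\sum v_{lm}Y_{lm}$. For a monomial $v_{l_1m_1}\cdots v_{l_jm_j}$, let $n_l$ be the sum of the $m_i$ with $l_i=l$. In a differential form, $dv_{lm}$ counts as a factor. In a vector field with direction $Y_{l_0m_0}$, we subtract $m_0$ from $n_{l_0}$. The \emph{charge} of the monomial is $\sum n_l$, its \emph{frequency} is $\sum n_l\sigma_l$, and it is \emph{resonant} if the frequency is zero. For a real sequence $c=(c_l)$, the Lie derivative along the linear field
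\[
R_cv=\sum_lc_lJ\Pi_lv
\]
multiplies the monomial by $i\sum n_lc_l$. In particular, objects invariant under the axial rotations contain only monomials of charge zero.

Finally, put $\ad\chi=\{\chi,\cdot\}$ and $\eta_\chi=\int_0^1e^{-t\ad\chi}dt$. The derivative of $e^{\ad\chi}$ in the direction $\chi'$ is
\begin{equation}\label{dexp}
e^{\ad\chi}\ad(\eta_\chi\chi').
\end{equation}

\begin{proposition}\label{nf}
There is an admissible series $q=\Phi(v,\kappa)$ near the identity that transforms \eqref{q} formally into $\dot v=Z(v,\kappa)$. The series $Z$ is admissible, all its monomials are resonant, and its part linear in $v$ is $-JGv-\kappa\cD v$.

Put $\Phi_0=\Phi(\cdot,0)$ and $Z_0=Z(\cdot,0)$. Then $Z_0$ has no zonal component. There are admissible series $\chi(v)$ and $\zeta(v)$, the second with zonal values, such that
\begin{equation}\label{straight}
x_3+\Phi_0=e^{\ad\chi}(x_3+v^0),\qquad
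\eta_\chi(D\chi\cdot Z_0)+e^{-\ad\chi}G\Phi_0=\zeta .
\end{equation}
\end{proposition}

\textsc{Proof of Proposition \ref{nf}:} For $a\in\cP$ set
\[
\chi=J^{-1}a^{\ne},\quad F=x_3+a^0,\quad\Theta(a)=e^{\ad\chi}F-x_3,\quad\psi=e^{-\ad\chi}G\Theta .
\]
Since $\{\chi,x_3\}=a^{\ne}$, the series $\Theta$ is admissible and near the identity. If $b^0=0$, then \eqref{dexp} gives
\[
D\Theta\cdot b=e^{\ad\chi}\{\eta_\chi J^{-1}b,F\},\qquad\text{while}\qquad V(\Theta)=-e^{\ad\chi}\{\psi,F\}.
\]
The equation $(\eta_\chi J^{-1}X+\psi)^{\ne}=0$ can be solved degree by degree for an admissible series $X(a)$ with $X^0=0$. Then $\zeta=\eta_\chi J^{-1}X+\psi$ is zonal, so $\{\zeta,F\}=0$ and $D\Theta\cdot X=V(\Theta)$. Thus $q=\Theta(a)$ turns \eqref{q} into
\[
\dot a=X(a)-\kappa(D\Theta)^{-1}\cD\Theta(a).
\]

We now apply the Poincar\'e--Dulac procedure. A substitution $a=v+S(v,\kappa)$, with $S$ homogeneous of total degree $n$, leaves the lower degrees unchanged. In degree $n$ it adds the Lie derivative of $S$ along $JG$; the equation for $\kappa$ contributes only to higher degrees. So the nonresonant monomials of degree $n$ are removed on dividing them by $-i$ times their frequencies. The resulting $S$ is real. It is admissible by Lemma \ref{arith}(iv), because $\dim\cP_K=O(K^2)$. Terms linear in $v$ are resonant, so $S$ is at least quadratic in $v$.

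At $\kappa=0$ the field has no zonal component. Hence $S(\cdot,0)$ has none, and neither has the new field. After all the substitutions $a^0=v^0$ at $\kappa=0$, and \eqref{straight} follows by expressing $\chi$ and $\zeta$ in terms of $v$. \qed

\medskip
Call a sequence with $|c_l|\le1$ \emph{compatible} if $\sum n_lc_l=0$ for all finitely supported integer sequences with $\sum n_l=\sum n_l\sigma_l=0$. In that case $R_c$ commutes with $Z$. The next lemma combines Noether's theorem with the principle that a tensor preserved by a field in normal form is preserved by its linear part (cf.\ \cite{Zu}).

\begin{lemma}\label{noether}
For each compatible $c$ there is a formal scalar series
\[
I_c(v)=\sum_lc_l\|\Pi_lv^{\ne}\|^2+(\text{terms of degree at least three})
\]
such that $DI_c\cdot Z_0=0$. It is invariant under $R_c$ and vanishes on $\ker R_c$. Each homogeneous term has norm $O(K^C)$ on $\cP_K$, uniformly in $c$.
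\end{lemma}

\textsc{Proof of Lemma \ref{noether}:} We take $\kappa=0$ and regard the zonal variables as parameters, so that $d$ acts only on the others. In the variable $a$, write $\eta(b)=\eta_\chi J^{-1}b$ and define
\[
\omega(b_1,b_2)=\langle F,\{\eta(b_1),\eta(b_2)\}\rangle,\qquad \mathcal H=\tfrac12\langle\Theta,G\Theta\rangle .
\]
By \eqref{dexp}, $\eta$ satisfies the Maurer--Cartan equation $d\eta(b_1,b_2)=-\{\eta(b_1),\eta(b_2)\}$. Hence $\omega=-d\langle F,\eta\rangle$ is closed. At the origin $\omega(b_1,b_2)=\langle J^{-1}b_1,b_2\rangle$. Since $\psi=\zeta-\eta(X)$ and $\{\zeta,F\}=0$,
\[
d\mathcal H(b)=\langle\psi,\{\eta(b),F\}\rangle=\langle F,\{\psi,\eta(b)\}\rangle=-\omega(X,b).
\]
In the variable $v$ this reads $d\mathcal H=-\omega(Z_0,\cdot)$. Therefore $Z_0$ preserves $\omega$ and $\mathcal H$.

Group the monomials of $\omega$ by frequency. As $Z_0$ is resonant, it preserves each group separately. The lowest degree part of a group is then preserved by $JG$, which is impossible unless the frequency is zero. So $\omega$ is resonant, and the same argument applies to $\mathcal H$. Both have charge zero, hence both are preserved by $R_c$.

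It follows that $2\omega(R_c,\cdot)$ is closed. It has the primitive
\[
I_c(v)=2\int_0^1\omega_{v^0+tv^{\ne}}(tR_cv,v^{\ne})\,dt ,
\]
and $DI_c\cdot Z_0=2\omega(R_c,Z_0)=2\,d\mathcal H(R_c)=0$. The other assertions can be read from this formula. \qed

\medskip
Given $L\ge1$, we shall use the sequence
\begin{equation}\label{c}
c_l=1-\sigma_l/\sigma_{l_*}\ \text{ if }l_*\le L,\qquad c_l=1\ \text{ if }l_*>L .
\end{equation}
It is compatible by Lemma \ref{arith}(iii). Write $R$ and $I$ for its field and its integral. The space $\cW=\ker R$ is spanned by all the zonal harmonics together with the harmonics of nonexceptional degree $l\le L$. For all other degrees $c_l\ge1/2$, by Lemma \ref{arith}(i).

Let $v^\perp$ be the component of $v$ orthogonal to $\cW$. A monomial with exactly one factor from $v^\perp$ is not invariant under $R$. Consequently:
\begin{equation}\label{double}
\begin{gathered}
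\text{an $R$-invariant scalar series that vanishes on $\cW$}\\
\text{is at least quadratic in $v^\perp$.}
\end{gathered}
\end{equation}

\section{\textbf{A symmetrizer for the high frequencies}}\label{s:sym}

Fix an integer $r$, and put $L'=r^rL$ and $\cV=\cW\cap\cP_{L'}$. The field $Z_0$ is tangent to $\cV$, since it commutes with $R$ and has no zonal component. The degrees that carry nonzonal elements of $\cV$ lie in distinct classes. By Lemma \ref{arith}, a monomial on $\cV$ of bounded degree and nonzero charge therefore has a frequency $\varpi$ with
\begin{equation}\label{div}
|\varpi|\ge C^{-1}L^{-C}.
\end{equation}

Let $\Psi^j$ denote the pseudodifferential operators of order $j$ and type $(1,0)$ on $\mathbb S^2$. We extend $G$ by zero on constants, so $G\in\Psi^{-1}$. For zonal functions a prime denotes $d/dx_3$. With $F=x_3+v^0$, consider the formal series on $\cV$
\begin{equation}\label{H}
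H(v)=\Omega(v)+\sqrt{F'}\,e^{-\ad\chi}\,G\,e^{\ad\chi}\sqrt{F'},\qquad\Omega=-\zeta' .
\end{equation}
It is self-adjoint, and $H(0)=G$. The function $\Omega$ is zonal. The Taylor coefficients of $H-\Omega$ are built from iterated commutators of $G$ with vector fields, so they lie in $\Psi^{-1}$. Rotating $v$ about the axis conjugates $H(v)$ by the same rotation. Hence the coefficient of a monomial of charge zero commutes with $J$.

\begin{lemma}\label{sym}
Truncate $H$ and $Z_0$ at degree $r$. For every integer $M\ge1$ there is a polynomial $B(v)$ on $\cV$, with coefficients in $\Psi^0$ and $B(0)=1$, such that for $A=B^*B$ the polynomial
\[
\mathcal R=DA\cdot Z_0-AJH+HJA
\]
vanishes at the origin, has coefficients in $\Psi^{-M}$ up to degree $r$, and has coefficients in $\Psi^0$ in higher degrees. Each seminorm of all these coefficients is $O(L^C)$, where $C$ depends on $r$, $M$ and the seminorm.
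\end{lemma}

\textsc{Proof of Lemma \ref{sym}:} We simplify the formal system $\dot p+JH(v)p=0$, $\dot v=Z_0(v)$. Let $\partial$ be differentiation along $Z_0$. For a self-adjoint $S\in\Psi^{-1}$ put $\Gamma_SQ=QJS-SJQ$, so that $[JQ,JS]=J\Gamma_SQ$. The map $\Gamma_S$ preserves self-adjointness and $\Psi^{-1}$. Also $\Gamma_S\Omega=[\Omega J,S]\in\Psi^{-1}$. The substitution $p=e^{JS(v)}p_1$ replaces $H$ by
\[
\sum_{j\ge0}\frac{\Gamma_S^jH}{j!}+\sum_{j\ge0}\frac{\Gamma_S^j\,\partial S}{(j+1)!},
\]
which is again $\Omega$ plus a self-adjoint series with coefficients in $\Psi^{-1}$.

Let $S$ be homogeneous of degree $n\ge1$. Then the terms of lower degree do not change. Consider a monomial of degree $n$ and frequency $\varpi$, with coefficients $H_\circ$ in $H$ and $S_\circ$ in $S$. Its new coefficient is
\[
H_\circ-i\varpi S_\circ+\mathcal KS_\circ,\qquad\mathcal K=[GJ,\cdot\,].
\]
Since $GJ\in\Psi^0$, the map $\mathcal K$ lowers the order by one. If the charge is zero we take $S_\circ=0$. Otherwise $H_\circ\in\Psi^{-1}$, and we take
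\[
S_\circ=\sum_{j=0}^{M-1}(i\varpi)^{-j-1}\mathcal K^jH_\circ .
\]
The new coefficient is then $(i\varpi)^{-M}\mathcal K^MH_\circ\in\Psi^{-M-1}$. This choice respects reality, self-adjointness and rotations, and its seminorms are $O(L^C)$ by \eqref{div}.

Do this for $n=1,\dots,r$. Let $\mathcal C$ be the product of the substitutions and $\widehat H$ the final series. Up to degree $r$, the coefficients of $[\widehat H,J]$ lie in $\Psi^{-M}$. For $B=\mathcal C^{-1}$ we have formally $\mathcal R=B^*[\widehat H,J]B$, because both sides express the time derivative of $\|Bp\|^2$.

Now truncate $B$, $H$ and $Z_0$ at degree $r$. This changes $\mathcal R$ only in degrees above $r$. The coefficients there are in $\Psi^0$, since the only first order operator, $\Omega J$, enters through $[\Omega J,A]$. \qed

\section{\textbf{Proof of Proposition \ref{apriori}}}

\subsection{Parameters and the datum}

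We use a large integer $r=r(\alpha,N,k)$, to be fixed at the end, and two cutoffs
\[
K=\e^{-a},\qquad L=\e^{-b},\qquad0<b\le a/4 .
\]
All formal series are now truncated at total degree $r$ and keep their names. The truncated inverse of $\Phi$ is called $\Xi$.

We write $O_*(Y)$ for a quantity bounded by $CK^CY$, with $C$ independent of $a$, $b$, $s$ and $\e$. For spherical polynomials of degree $O(K)$ the meaning is the same in every fixed Sobolev norm. If such a polynomial is $O(\e)$ in $L^2$ and $\kappa=O(\e)$, each formal identity holds at it up to $O_*(\e^r)$.

Only finitely many factors $CK^C$ occur. We choose $a$ so small that each is at most $\e^{-1/10}$ for small $\e$. Next we fix $M\ge N/a$. Then we choose $b$ so small that the same bound holds for the finitely many factors $CL^C$ coming from Section \ref{s:sym}. Finally we take an integer $s\ge r+2k$ with $b(s-k)\ge r$, and then $\e_0$ small.

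We shall often use this consequence of admissibility:
\begin{equation}\label{shift}
\begin{gathered}
\text{if $A$ is an admissible polynomial of degree at most $r$ and $f\in\cP_n$,}\\
\text{then $DA(f)$ shifts harmonic degrees by at most $rn$.}
\end{gathered}
\end{equation}
The equation for $\kappa$ gives
\begin{equation}\label{intk}
\int_0^T\kappa\,d\tau\le N\log(1/\e).
\end{equation}

The series $v\mapsto P\Phi(v,\kappa)+(1-P)v$ is admissible and near the identity, and its inverse preserves the range of $P$. Let $v_0$ be the value of the truncated inverse at $(\Pi_{\le L/r}g,\kappa_0)$, and define
\[
h=(1-P)\Phi(v_0,\kappa_0).
\]
Then $v_0\in\cW\cap\cP_L$, and $h$ is an admissible polynomial in $\Pi_{\le L/r}g$ with no linear term.

For an admissible $j$-linear map, the output degree is at most $j$ times the largest input degree. Decomposing $f\in\cP_L$ by degrees, we get $\|A(f,\dots,f)\|_{H^s}\le C_sL^C\|f\|_{H^s}\|f\|^{j-1}$, with the exponent $C$ independent of $s$. Hence $\|h\|_{H^s}\le\e^{3/2}$. Moreover $\|\Pi_{>L/r}g\|_{H^k}\le\e^r$, so
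\begin{equation}\label{init}
q(0)=\Phi(v_0,\kappa_0)+O_*(\e^r)\quad\text{in }H^k .
\end{equation}

Along the solution $\|q\|\le2\e$. Define
\[
v=\Xi(\Pi_{\le4K}q,\kappa),\qquad\bar v=\Pi_{\cV}v,\qquad\bar q=\Phi(\bar v,\kappa),\qquad z=q-\bar q,
\]
where $\Pi_\cV$ is the orthogonal projection. Then $\|v\|=O(\e)$ and $\bar q\in\cP_{rL'}$. By \eqref{init}, $v(0)=v_0+O_*(\e^r)$ and $z(0)=O_*(\e^r)$ in $H^k$. We argue by continuity. Assume on an initial interval that
\begin{equation}\label{boot}
\|z\|\le\delta:=\e^{r/3},\qquad\|z\|_{H^k}\le\beta:=\e^{r/8}.
\end{equation}
We shall improve both bounds. Since $\Xi(\bar q,\kappa)=\bar v+O_*(\e^r)$, they imply
\begin{equation}\label{close}
v-\bar v=O_*(\delta).
\end{equation}

\subsection{The low frequencies}

Our first aim is
\begin{equation}\label{low}
\|\Pi_{\le K}z\|\le\rho:=\e^{r/2-N-1}.
\end{equation}
The function $\hat q=\Pi_{\le4K}q$ solves \eqref{q} with the additional source $\Pi_{\le4K}V(q)-V(\hat q)$. Expanding at $\bar q$, this source is
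\[
[\Pi_{\le4K},DV(\bar q)]z+O_*(\delta^2).
\]
For the quadratic terms we have moved the derivative onto the test function, using $\langle\{Gz,z\},f\rangle=\langle z,\{f,Gz\}\rangle$. The commutator is $O_*(\delta)$, and by \eqref{shift} its degrees lie within $2rL'$ of $4K$. In the equation for $v$ it is acted on by $D\Xi(\hat q,\kappa)=D\Xi(\bar q,\kappa)+O_*(\delta)$, and $D\Xi(\bar q,\kappa)$ shifts degrees by at most $r^2L'$. Therefore
\begin{equation}\label{v}
\Pi_{\le2K}\big(\dot v-Z(v,\kappa)\big)=O_*(\delta^2).
\end{equation}
Projecting on $\cV$ and using \eqref{close}, we also get
\begin{equation}\label{vbar}
\dot{\bar v}=Z_0(\bar v)-\kappa\cD\bar v+O_*(\delta+\kappa\e^2).
\end{equation}

\emph{The component $v^\perp$.} By Lemma \ref{arith}(ii) and $b\le a/4$, there is $K'\in[3K/2,2K]$ with no exceptional degree within distance $rL'$. The operator $\mathcal L=DZ(\bar v,\kappa)$ commutes with $R$, because $R\bar v=0$. So it preserves $\cW$ and $\cW^\perp$. We claim that on $\cW^\perp$ it commutes with $\Pi_{\le K'}$.

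By \eqref{shift}, only the harmonics $Y_{lm}$ with $m\ne0$ and $|l-K'|\le rL'$ need to be checked. Suppose that $\mathcal LY_{lm}$ has a component along $Y_{l'm'}$ with $l'\ne l$. Resonance gives
\[
m\sigma_l-m'\sigma_{l'}+\sum_{j\le L}n_j\sigma_j=0 .
\]
Since $|l-l'|\le rL'$, the degree $l'$ is not in the class of $l$, by Lemma \ref{arith}(i). Neither is any $j\le L$, since $l\notin\cE$. This contradicts Lemma \ref{arith}(iii) and proves the claim.

Put $y=\Pi_{\le K'}v$. Expanding $Z$ at $\bar v$ in \eqref{v}, we find
\[
\dot y=Z(y,\kappa)+e+O_*(\delta^2),\qquad e=[\Pi_{\le K'},\mathcal L](v-\bar v).
\]
Here $e=O_*(\delta)$, and $e\in\cW$ by the claim. We have $y^\perp=O_*(\delta)$. By \eqref{double}, $DI(y)$ is $O_*(\delta)$, and its restriction to $\cW$ is $O_*(\delta^2)$. Thus the two error terms contribute $O_*(\delta^3)=O_*(\e^r)$ to the derivative of $I(y)$. So does $DI\cdot Z_0$.

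The polynomial $DI\cdot(Z-Z_0)$ is divisible by $\kappa$, invariant under $R$, and zero on $\cW$. Its part quadratic in $y$ is
\[
-2\kappa\sum_lc_l(\lambda_l^\alpha-\lambda_1^\alpha)\|\Pi_ly^{\ne}\|^2\le0,
\]
and by \eqref{double} the rest is $O_*(\kappa\e\|y^\perp\|^2)$. Also $\frac14\|y^\perp\|^2\le I(y)\le2\|y^\perp\|^2$, again by \eqref{double}. Hence
\[
\frac d{d\tau}I(y)\le O_*\big(\e^r+\kappa\e I(y)\big).
\]
Initially $y^\perp=O_*(\e^r)$. Gronwall's inequality and \eqref{intk} give
\begin{equation}\label{perp}
\|\Pi_{\le K'}v^\perp\|\le\e^{r/2-N}.
\end{equation}

\emph{The zonal component.} By Proposition \ref{nf}, the zonal part of $Z$ is $-\kappa\cD v^0+\kappa W(v,\kappa)$, with $W$ admissible and at least quadratic in $v$. For $0\le j\le r$ consider the interval of degrees
\[
\mathcal I_j=\big(r^jL,\ \tfrac32K-jrL'\big],
\]
and let $\mu_j$ be the supremum in time of $\|\Pi_{\mathcal I_j}v\|$. To estimate $\Pi_{\mathcal I_{j+1}}W$, split each factor $v$ into its parts below, inside and above $\mathcal I_j$.
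\begin{itemize}
\item A term with a factor inside is $O_*(\e\mu_j)$.
\item A term with two factors above is $O_*(\delta^2)$, by \eqref{close}.
\item In the other terms all factors are below, except possibly one which is above. By admissibility they have no component in $\mathcal I_{j+1}$.
\end{itemize}
The nonzonal part of $\Pi_{\mathcal I_{j+1}}v$ is bounded by \eqref{perp}, and its zonal part is initially $O_*(\e^r)$. Integrating \eqref{v}, and using $\cD\ge0$ and \eqref{intk}, we obtain
\[
\mu_{j+1}\le\e^{1/2}\mu_j+C\e^{r/2-N}.
\]
Since $\mu_0\le1$, it follows that $\mu_r\le C\e^{r/2-N}$.

Now $v-\bar v=v^\perp+\Pi_{>L'}v^0$, so $\|\Pi_{\le5K/4}(v-\bar v)\|\le C\e^{r/2-N}$. Finally
\[
\Pi_{\le K}z=\Pi_{\le K}D\Phi(\bar v,\kappa)(v-\bar v)+O_*(\delta^2),
\]
and \eqref{low} follows from \eqref{shift}.

\subsection{The high frequencies in $L^2$}

Let $w=\Pi_{>K/2}q=\Pi_{>K/2}z$ and $q_\flat=q-w$. By \eqref{low}, $q_\flat=\bar q+O_*(\rho)$. Projecting \eqref{q} gives
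\begin{equation}\label{w}
\dot w+\{Gq,w\}+\{Gw,x_3+q_\flat\}+\kappa\cD w=f,
\end{equation}
where
\[
f=\Pi_{>K/2}V(q_\flat)+\Pi_{\le K/2}\big(\{Gq,w\}+\{Gw,q_\flat\}\big)\in\cP_K .
\]
Substitute $q=\bar q+z$ in $f$. The term without $z$ vanishes, the terms linear in $z$ involve only $\Pi_{\le K}z$, and the quadratic ones are $O_*(\delta^2)$. So $f=O_*(\rho)$.

From now on $\chi,\zeta,F,H,B$ are evaluated at $\bar v(\tau)$. Let $U=e^{\ad\chi}$ be composition with the time one flow of $\nabla^\perp\chi$. It is unitary and preserves brackets. By the choice of $b$, all the seminorms of $\chi$, $F'-1$, $\Omega$, $H-\Omega-G$ and $B-1$ that we use tend to zero with $\e$. Set
\[
p=(F')^{-1/2}U^{-1}w .
\]
The $H^j$ norms of $p$ and $w$ are comparable for $-M\le j\le k$.

We apply $U^{-1}$ to \eqref{w} and use \eqref{dexp}. Taylor's formula for the flow, together with \eqref{straight} and \eqref{vbar}, gives
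\[
\eta_\chi\dot\chi+U^{-1}Gq=\zeta+\xi,\qquad U^{-1}(x_3+q_\flat)=F+\varphi,
\]
where
\[
\|\xi\|_{H^{k+1}}+\|\varphi\|_{H^{k+1}}+\|\dot F'\|_{H^k}\le C(\beta+\e^{1/2}\kappa).
\]
The term $\beta$ accounts for $U^{-1}Gz$. For $\dot F'$ we used that $Z_0$ has no zonal component.

Taylor's formula also shows that $\Omega+\sqrt{F'}U^{-1}GU\sqrt{F'}-H$ has norm $O(\e^r)$ from $H^j$ to $H^{j+1}$, for $0\le j\le k$. Indeed, the remainder for $U^{-1}GU$ is an average of conjugates of the $(r+1)$-fold commutator of $G$ with $\ad\chi$, and this commutator lies in $\Psi^{-1}$.

Since $\{\zeta,\cdot\}=\Omega J$ and $\{\cdot,F\}=F'J$, we arrive at
\begin{equation}\label{p}
\dot p+JHp+\{\xi,p\}+\kappa\widetilde\cD p=Ep+\tilde f .
\end{equation}
Here $\widetilde\cD=(F')^{-1/2}U^{-1}\cD U(F')^{1/2}$ and $\|\tilde f\|_{H^k}=O_*(\rho)$. The operator $E$ has norm at most $C(\beta+\e^{1/2}\kappa)$ on $H^j$ for $0\le j\le k$.

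We differentiate $\|Bp\|^2=\langle Ap,p\rangle$ and bound the terms in turn.
\begin{itemize}
\item The terms $JHp$ in \eqref{p} and $Z_0$ in \eqref{vbar} give $\langle\mathcal Rp,p\rangle$. Since $\|p\|_{H^{-M}}\le C\|w\|_{H^{-M}}\le CK^{-M}\|p\|$, Lemma \ref{sym} bounds this by $C\e^N\|p\|^2$.
\item The rest of \eqref{vbar} and the term $Ep$ give at most $C(\beta+\e^{1/2}\kappa)\|p\|^2$.
\item So does $\{\xi,p\}$, because $\ad\xi$ is skew and $[A,\ad\xi]$ is bounded by \eqref{CM} below.
\item The operator $U^{-1}\cD U$ is self-adjoint and at least $-2$. It is bounded in $\Psi^1$, by the invariance of this class under diffeomorphisms, so its commutators with $B$ and $\sqrt{F'}$ are bounded on $L^2$. Hence $\langle B\widetilde\cD p,Bp\rangle\ge-C\|p\|^2$, where for small $\e$ the constant is absolute.
\end{itemize}
If $r\ge8N$ we obtain, with an absolute constant $C_0$,
\[
\frac d{d\tau}\|Bp\|\le(C\e^N+C_0\kappa)\|Bp\|+O_*(\rho).
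\]
Since $p(0)=O_*(\e^r)$, the estimates \eqref{intk} and \eqref{low} give
\begin{equation}\label{L2}
\|p\|+\|z\|\le\e^{r/2-C_1}.
\end{equation}
Here and below $C_1$, which may increase from line to line, depends only on $\alpha,N,k$ and \emph{not on $r$}.

\subsection{The high frequencies in $H^k$}

We claim that
\begin{equation}\label{Hk}
\|z\|_{H^k}\le\e^{r/4-C_1}.
\end{equation}

Suppose first that $\kappa_0>0$, so that $\alpha>0$ and $\e^N\le\kappa\le1$. By \eqref{boot}, $\|q\|_{H^3}\le1$. The energy estimate \eqref{energy} gives
\[
\frac d{d\tau}\|q\|_{H^{2k}}^2+2\kappa\|q\|_{H^{2k+\alpha/2}}^2\le C\|q\|_{H^{2k}}^2 .
\]
As $\|q\|\le1$, interpolation gives $\|q\|_{H^{2k+\alpha/2}}^2\ge\|q\|_{H^{2k}}^{2+\alpha/(2k)}$. So $\|q\|_{H^{2k}}\le C\e^{-2kN/\alpha}$, and the same bound holds for $z$. Interpolating with \eqref{L2} proves \eqref{Hk}.

Suppose now that $\kappa=0$. We use the fact that the leading transport in \eqref{p} is a zonal shear. For $i+j\le k$ put
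\[
Q_{ij}=(1-\Delta)^{j/2}J^i,\qquad y_{ij}=\|Q_{ij}p\| .
\]
The operator $\Omega J$ is skew, and
\[
\|[Q_{ij},\Omega J]p\|=\|[(1-\Delta)^{j/2},\Omega]J^{i+1}p\|\le Cy_{i+1,j-1},
\]
where the right side is read as zero if $j=0$. The operator $J(H-\Omega)$ is in $\Psi^0$, and its symmetric part $\frac12[J,H-\Omega]$ is in $\Psi^{-1}$. Its commutator with $Q_{ij}$ has order $i+j-1$. Using \eqref{KP} for the term $\{\xi,p\}$, we get for $i+j\ge1$
\[
\dot y_{ij}\le C\big(y_{i+1,j-1}+y_{0,i+j-1}+\beta y_{0k}\big)+O_*(\rho).
\]

Order the pairs $(i,j)$ by $i+j$ and then by $j$. The first two terms on the right precede $y_{ij}$ in this order. Integrating successively, at most $n=(k+1)^2$ times, we find
\[
\sup y_{0k}\le C\e^{-nN}\big(\sup\|p\|+\beta\sup y_{0k}+O_*(\rho)\big).
\]
If $r>8nN$, the middle term is absorbed. Then \eqref{L2} and \eqref{low} give \eqref{Hk}.

\subsection{Conclusion}

Fix $r>8C_1+8(k+1)^2N$. Then \eqref{L2} and \eqref{Hk} strictly improve \eqref{boot}, which therefore holds on all of $[0,T]$.

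Let $l\le L$ be nonexceptional. The sequence equal to $\sigma_{l'}/\sigma_l$ for $l'$ in the class of $l$, and to zero elsewhere, is compatible. Its integral from Lemma \ref{noether}, evaluated at $\bar v$, equals $\|\Pi_l\bar v^{\ne}\|^2+O_*(\e^3)$. By \eqref{vbar}, the time derivative of this integral is
\[
-2\kappa(\lambda_l^\alpha-\lambda_1^\alpha)\|\Pi_l\bar v^{\ne}\|^2+O_*(\delta+\kappa\e^3).
\]
The analogous formula holds for the derivative of $\|\Pi_l\bar v^0\|^2$, for every $l\le L'$, because $Z_0$ has no zonal component. Integrating, we have for all $l$
\[
\|\Pi_l\bar v(\tau)\|^2-\|\Pi_l\bar v(0)\|^2\le O_*\big(\e^3\log(1/\e)\big),
\]
and the bound is two sided if $\kappa=0$. Finally $\bar v\in\cP_{L'}$ and $\|q-\bar v\|_{H^k}=O_*(\e^2)$. Summing over $l$ gives \eqref{frozen}. \qed

\section{\textbf{Appendix}}

\subsection{Local existence and continuation}

We used two classical commutator estimates, due to Coifman--Meyer and to Kato--Ponce (see \cite[\S3.6]{Ta}). For $A\in\Psi^0$ and $Q\in\Psi^j$, $j\ge1$,
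\begin{align}
\|[A,\ad\xi]f\|&\le C\|\xi\|_{C^2}\|f\|,\label{CM}\\
\|[Q,\ad\xi]f\|&\le C\big(\|\xi\|_{C^2}\|f\|_{H^j}+\|\xi\|_{H^{j+1}}\|f\|_{C^1}\big).\label{KP}
\end{align}
The constants depend on finitely many seminorms of the operators. Since $\ad\xi$ is skew and $H^3\subset C^1$, estimate \eqref{KP} implies
\begin{equation}\label{energy}
|\langle\Lambda^j\{Gf,f\},\Lambda^jf\rangle|\le C_j\|f\|_{H^3}\|f\|_{H^j}^2,\qquad j\ge3 .
\end{equation}
The usual Galerkin argument gives a unique local solution of \eqref{sqg} in $C([0,T);H^s)$ for $s\ge3$ (cf.\ the appendix of \cite{ACM}). By \eqref{energy}, it continues, and keeps any additional Sobolev regularity of the datum, as long as its $H^3$ norm is bounded.

\subsection{Proof of Theorem \ref{main}}

Estimate \eqref{frozen} implies $\|q\|_{H^k}\le2\e$. So the solution of \eqref{q} continues while $\tau\le\e^{-N}$ and $\kappa\le C_*\e$. For $\nu=0$ this proves (b). If $\nu\ge\e^N$, the half line $t\ge0$ corresponds to $0\le\tau<1/\gamma\le\e^{-N}$. This proves (a) when $\alpha=0$.

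Let $\alpha>0$, and take $\kappa_0=\nu$. It remains to continue the solution after the time at which $\kappa$ reaches $C_*\e$. If $\nu>C_*\e$, this time is zero and we take $h=0$.

Write $q=q_1+\tilde q$ with $q_1=\Pi_1q$. The bracket with a harmonic of degree one is a rotation field, so it is skew and commutes with $G$ and $\Lambda$. It follows that $\Pi_1\{Gq,q\}=0$, and so $\|q_1\|$ is constant. It also follows that the terms $JG\tilde q$, $\{Gq_1,\tilde q\}$ and $\{G\tilde q,q_1\}$ do not contribute to the $H^k$ energy of $\tilde q$. Since $\{Gq_1,q_1\}=0$, estimate \eqref{energy} gives
\[
\frac12\frac d{d\tau}\|\tilde q\|_{H^k}^2\le\big(C_k\|\tilde q\|_{H^k}-(\lambda_2^\alpha-\lambda_1^\alpha)\kappa\big)\|\tilde q\|_{H^k}^2 .
\]
Choose $C_*>2C_k/(\lambda_2^\alpha-\lambda_1^\alpha)$. As $\kappa$ increases, $\|q\|_{H^k}$ does not increase from that time on. This completes the proof of (a). \qed

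\subsection{Proof of Theorem \ref{generic}}

The argument used only two facts about $G$: that it is a self-adjoint function of $\Lambda$ in $\Psi^{-1}$, and Lemma \ref{arith}. Take $\sigma_l=(\lambda_l+\mu)^{-1}$, let each class consist of a single degree, and put $\cE=\emptyset$. Then $P$ is the identity and $h=0$. We have to verify parts (iii) and (iv) of the lemma for almost every $\mu$ in a bounded interval.

Consider $\sum_{i=1}^jn_i\sigma_{l_i}$, with $j\ge2$ distinct degrees $l_i\le K$ and integers $0<|n_i|\le K$. Multiplied by $\prod_i(\lambda_{l_i}+\mu)$, it becomes a polynomial in $\mu$ of degree less than $j$. Since $\lambda_{l+1}-\lambda_l\ge1$, this polynomial has modulus at least one at $-\lambda_{l_1}$.

Suppose that its modulus is at most $K^{-C'}$ on a subset of the interval of measure $\ell>0$. Lagrange interpolation at $j$ points of this subset, spaced at least $\ell/(2j)$ apart, gives $1\le CK^{-C'}(K/\ell)^{j-1}$. For given $j$ and $K$ there are $O(K^{2j})$ sums. If $C'=C'(j)$ is large, the total measures of these subsets are summable in $K$.

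By the Borel--Cantelli lemma, for almost every $\mu$, every $j$ and all large $K$, each such sum has modulus at least $C^{-1}K^{-C'-j}$. A fixed sum is counted for all large $K$, so none vanishes. This gives (iii) and (iv). \qed

\end{document}
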